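# Arbitrarily many interaction-induced reentrances of the Bose glass in twisted bilayer and quasicrystal optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a Bose gas in a square optical lattice with a quasiperiodic potential twisted by 45°. Recent Gutzwiller calculations on a finite lattice found that increasing the repulsion $U$ at fixed filling can take this system from a Bose glass (BG) to a percolating superfluid (SF) and back. We prove that such reentrance occurs in the exact many-body ground state, on arbitrarily large lattices, and arbitrarily many times. When the hopping $J$ is small compared with the potential strength $M$, a filling $\rho$ that is not a half-integer has $\lceil\rho-1/2\rceil$ SF windows for every sufficiently small percolation threshold. Their positions solve an explicit equation, and their widths are of order $J\ln(M/J)$. The reentrance also appears in quantities that involve no threshold. The exact one-body coherence peaks in every window, with a contrast that diverges as $J\to0$. Between windows, the exact superfluid stiffness vanishes to all orders in $J$.

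## I. INTRODUCTION

Optical lattices allow interactions and quasiperiodicity to be tuned separately. Condensates have been loaded into twisted bilayer lattices [1]. In eightfold quasicrystals, the transition from a SF to the compressible insulator known as the BG [2] has been observed in momentum space [3] and with single-site resolution [4].

Repulsion can screen an aperiodic potential, but it also suppresses number fluctuations. The resulting two-dimensional phase diagrams have been studied by quantum Monte Carlo methods [5,6] and through the percolation of SF sites in mean-field states [7,8]. Using the second approach, Ding, Lang, Zhu and He [9] found a BG–SF–BG sequence driven by $U$ in the 45° twisted lattice. At their largest filling, the phase boundary has two peaks. Their evidence comes from Gutzwiller states on $51\times51$ sites. Repeated transitions driven by interlayer couplings have since been found in cluster mean-field calculations for hexagonal bilayers [10].

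The 45° potential contains rows and columns on which it is almost constant. Szabó and Schneider [11] showed that these weakly modulated lines support partially extended single-particle states. Johnstone, Öhberg and Duncan [12,13] found numerically, in Gutzwiller theory at fixed chemical potential, that the lines can either block or carry SF percolation. Our starting point is their picture. These works do not establish whether it survives quantum fluctuations, nor do they give the number, positions or widths of the SF windows at fixed filling.

In this work we answer these questions analytically for small $J/M$. Theorem 1 gives the phase diagram of the exact ground state under the criterion of Ref. [9]. Theorem 2 shows that the number of reentrances grows linearly with the filling. Theorem 3 concerns the coherence and the stiffness, which do not depend on that criterion. The technical proofs are in the appendices.

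## II. SYSTEM AND MODEL

We take the model of Ref. [9] on an $L\times L$ square lattice with open boundaries and no occupation cutoff:

$$
H=-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)+\frac U2\sum_i n_i(n_i-1)+\sum_iM_in_i .\tag{1}
$$

Each bond is counted once, and $J,U>0$. At the site $i=(x,y)$,

$$
M_i=M\Big[\sin^2\frac{\pi(x+y)}{\sqrt2}+\sin^2\frac{\pi(y-x)}{\sqrt2}\Big]=M(1-W_i),\qquad W_i=\cos\omega x\,\cos\omega y,\tag{2}
$$

where $\omega=\sqrt2\pi$. Our proofs apply to any $\omega$ for which $\omega/\pi$ is irrational.

Let $K=H-\mu N$, where $N=\sum_in_i$. An *exact ground state* is any state supported on the lowest eigenspace of $K$. A *Gutzwiller ground state* is any mixture of the site-factorized states that minimize $\langle K\rangle$. In either case $\mu$ is chosen so that $\langle N\rangle=\rho L^2$. This is possible for every $\rho>0$, because the minimum energy is concave in $\mu$ and mixtures fill any jumps of its slope.

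Following Refs. [8,9], we call a site *SF* if $\langle n_i\rangle$ is farther than $\gamma$ from every integer. Reference [9] uses $\gamma=5\times10^{-3}$, and we allow any fixed $0<\gamma\le5\times10^{-3}$. The percolation probability $\mathcal P$ is the fraction of SF sites that belong to a nearest-neighbor cluster spanning the sample. The labels SF and BG refer to $\mathcal P>0$ and $\mathcal P=0$. We omit the outermost layer of sites when forming clusters, which matters only for condition (ii) of Theorem 1.

## III. RESULTS

### A. Phase diagram at small hopping

By Weyl equidistribution, $W_i$ is distributed as $\cos\theta_1\cos\theta_2$ with independent uniform angles. Its density is the square-lattice density of states,

$$
f(w)=\frac{2}{\pi^2}\,\mathsf K\big(\sqrt{1-w^2}\big),\qquad |w|<1,\tag{3}
$$

where $\mathsf K$ is the complete elliptic integral as a function of its modulus. The function $f$ is even, satisfies $f\ge1/\pi$, and equals $(2/\pi^2)\ln(1/|w|)+O(1)$. Set $f=0$ for $|w|>1$ and $F(w)=\int_w^\infty f$.

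At $J=0$, site $i$ accepts an $(l+1)$th boson when $W_i$ exceeds $w_l=1+(lU-\mu)/M$. The filling is therefore

$$
\rho_{\rm at}(\mu)=\sum_{l\ge0}F(w_l).\tag{4}
$$

On a column with $\cos\omega x\approx0$, the potential is close to $M$ at every site, and the same holds for rows. The occupations $m$ and $m+1$ become degenerate along the whole line when $\mu=M+mU$. Since $F(w)+F(-w)=1$, the filling at this resonance is

$$
R_m(U)=m+\frac12+\sum_{k\ge m+1}F\Big(\frac{kU}{M}\Big),\qquad m=0,1,2,\dots\tag{5}
$$

We show that percolation occurs along these curves and nowhere else. Write $\lambda=(J/M)\ln(M/J)$. Let $\mathcal X$ be the set of $u>0$ such that

$$
u^2\,(k^2+k'^2-2kk'\cos2\omega)=\sin^2\omega\,\sin^22\omega\tag{6}
$$

for some integers $k,k'$. The quadratic form is positive definite, so $\mathcal X$ meets every compact subinterval of $(0,\infty)$ in a finite set.

**Theorem 1.** Fix $\gamma$, a compact interval $I\subset(0,\infty)$, and $\rho_+>0$. There are $c,C,J_0>0$ such that the following holds for $J<J_0$, $L>L_0(J)$, $U/M\in I$ and $0<\rho\le\rho_+$.

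(a) Suppose $|\rho-R_m(U)|\ge C\lambda$ for all $m$. In every exact or Gutzwiller ground state, the diameters of the SF clusters are bounded independently of $L$, and $\mathcal P=0$.

(b) Suppose $|\rho-R_m(U)|\le(m+1)\lambda/200$ for some $m$. In every Gutzwiller ground state, all columns with $M|\cos\omega x|\le(m+1)J/40$ and all corresponding rows consist of SF sites. Hence $\mathcal P\ge cJ/M$. The same holds in every exact ground state under either of these conditions:

- (i) $\gamma\le\gamma_0$, where $\gamma_0>0$ depends only on $I$ and $\rho_+$.
- (ii) $I\cap\mathcal X=\emptyset$ and $M\le200(m+1)U$. Here $\gamma=5\times10^{-3}$ is allowed.

The difficulty in (b) is that a long line repeatedly passes sites that are themselves resonant. Their coupling to the line is not a small perturbation, and one site pinned to an integer density would cut the line. Appendix C excludes this at every site.

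The proof also gives $|\rho-\rho_{\rm at}(\mu)|\le C\lambda$. For $U<2M$ and $\mu>0$, some $w_l$ lies in $(-1,1)$, so $\partial\rho_{\rm at}/\partial\mu\ge1/(\pi M)$. In this range the nonpercolating state is therefore compressible on all scales of $\mu$ large compared with $J\ln(M/J)$.

### B. Repeated reentrance of the Bose glass

We now vary $U$ at fixed filling.

**Theorem 2.** Let $\rho>0$ with $\rho-1/2\notin\mathbb Z$, and put $n_*=\lceil\rho-1/2\rceil$. For $m=0,\dots,n_*-1$, the equation

$$
\sum_{k\ge m+1}F\Big(\frac{kU_m}{M}\Big)=\rho-m-\frac12\tag{7}
$$

has a unique solution. The solutions increase strictly with $m$ and satisfy

$$
\frac{2M}{\pi^2\rho}\le U_m<\frac{M}{m+1}.\tag{8}
$$

Fix a compact interval of positive $U$ containing them in its interior, and fix a sufficiently small $\gamma$. For small $J$ and all large $L$, every exact ground state in this interval has

$$
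\begin{aligned}
\mathcal P\ge cJ/M\quad&\text{if }\ |U-U_m|\le cJ\ln(M/J)\ \text{ for some }m,\\
\mathcal P=0\quad&\text{if }\ |U-U_m|\ge CJ\ln(M/J)\ \text{ for all }m.
\end{aligned}\tag{9}
$$

At $\gamma=5\times10^{-3}$ the second line always holds. The first then holds for all $m\ge\rho/40-1$, apart from finitely many fillings in each bounded range. For Gutzwiller ground states, both lines hold without these restrictions.

*Proof.* The function $R_m$ is locally Lipschitz and diverges as $U\to0$. Its slope is at most $-(m+1)/(\pi M)$ for $U<M/(m+1)$, and it equals $m+1/2$ from there on. Thus $R_m(U)=\rho$ has one solution if $m<\rho-1/2$. In that case $|\rho-R_m(U)|$ is bounded above and below by positive multiples of $|U-U_m|/M$ on the interval. For all other $m$ it is bounded away from zero.

Equation (5) gives $R_{m+1}-R_m=1-F((m+1)U/M)>0$, so $U_{m+1}>U_m$. Also,

$$
\rho\ge R_0(U_m)=\sum_{k\ge0}F\Big(\frac{kU_m}M\Big)\ge\frac M{U_m}\int_0^1F=\frac{2M}{\pi^2U_m},
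$$

because $\int_0^1F$ is half the mean of $|\cos\theta_1\cos\theta_2|$. Theorem 1 now gives Eq. (9).

If $m+1\ge\rho/40$, Eq. (8) gives $M/U_m<5\rho\le200(m+1)$. Condition (ii) then holds near $U_m$ unless $U_m/M\in\mathcal X$. By Eq. (8), this exception occurs for only finitely many $\rho$ in a bounded range. ∎

The gas therefore passes through at least $n_*$ complete cycles BG → SF → BG, all at $U<2M$. At integer filling, the number of windows equals the number of bosons per site. With the threshold of Ref. [9], the theorem establishes every window for nonexceptional $\rho\le40$, and about $39\rho/40$ windows at larger nonexceptional fillings.

Half-integer fillings behave differently. If $\rho=m+1/2$, then $R_m(U)=\rho$ for all $U\ge M/(m+1)$, and the last window does not close. If $\rho<1/2$, no window survives as $J/M\to0$ at fixed $U/M$. The reentrance computed in Ref. [9] occurs at $\rho<1/2$ and moderate $M/J$, so it belongs to a different regime from the windows found here.

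### C. Coherence and stiffness

Since $\mathcal P$ depends on a threshold, we also consider two physical observables. The first is the averaged one-body coherence, which is the Fourier transform of the momentum distribution:

$$
g(r)=L^{-2}\sum_i\langle b_i^\dagger b_{i+(0,r)}\rangle .\tag{10}
$$

For the second, close the lattice into a cylinder along $x$ and thread a flux $\Phi$ with $0<|\Phi|\le\pi$. Let $E(\Phi)$ be the minimum of $\langle K\rangle$, over all states or over product states, at the chemical potential of the untwisted system. The stiffness is $\Upsilon=2[E(\Phi)-E(0)]/\Phi^2$.

**Theorem 3.** Fix $U/M$, $\rho$ and an integer $r\ge2$. The following bounds hold as $J/M\to0$, uniformly in $L>L_0(J)$ and in $\Phi$.

(a) If $\rho=R_m(U)$ for some $m$, exact ground states have $g(r)\ge c_rJ/M$ with $c_r>0$. The Gutzwiller stiffness satisfies $\Upsilon\ge cJ^2/M$.

(b) If $\rho\ne R_m(U)$ for all $m$, exact ground states have $g(r)=o(J/M)$. Both the exact and the Gutzwiller stiffness satisfy $\Upsilon\le C_kM(J/M)^k$ for every $k$.

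Thus the exact coherence at each fixed distance rises and falls at least $n_*$ times as $U$ increases, and the ratio of its values on and off resonance diverges. In Gutzwiller theory the stiffness does the same, with a ratio larger than any power of $M/J$.

## IV. CONCLUSIONS

Interaction-induced reentrance in the 45° twisted lattice is a property of the exact ground state on arbitrarily large lattices. At small hopping it begins above half filling and gains one cycle for each additional boson per site. Equation (7) locates the windows without adjustable parameters, and Theorem 3 gives them a signature in time-of-flight images.

The results have three limitations. We have not estimated $J_0$. We have not resolved possible further transitions between the two bounds in Eq. (9). Finally, the phases are defined by percolation, as in Ref. [9]. Whether the exact infinite-volume stiffness is strictly positive inside the windows, and strictly zero outside them, is not settled here.

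## APPENDIX A: LOCAL ESTIMATES

In the appendices $M=1$. Constants may depend on $I$, $\rho_+$ and other fixed parameters, but not on $J$, $L$ or the site. All $o(\cdot)$ terms refer to $J\to0$ and are uniform in the same sense.

Write $K=\sum_ie_i(n_i)+T+\text{const}$, where $T$ is the hopping term, $\min e_i=0$, and $e_i(l+1)-e_i(l)=w_l-W_i$. Define

$$
a_i=\#\{l\ge0:w_l<W_i\},\qquad\Delta_i=\min_{l\ge0}|W_i-w_l|,
$$

and let $m_i$ attain this minimum. By convexity, $e_i(a_i)=0$ and

$$
e_i(n)\ge\Delta_i|n-a_i|,\qquad e_i(n)\ge U/2\ \text{ for }n\notin\{m_i,m_i+1\}.\tag{A1}
$$

Minimality implies

$$
\langle A^\dagger[K,A]\rangle\ge0.\tag{A2}
$$

This holds for all local $A$ in an exact ground state. It holds for single-site $A$ in a Gutzwiller ground state, since each factor is a ground state of its mean-field Hamiltonian.

Exact ground states also satisfy $\langle[K,A]\rangle=0$. We may discard their coherences between different $N$. By the Perron–Frobenius theorem in each sector, the density matrix then has nonnegative entries in the Fock basis.

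**Lemma 1.** For both kinds of ground state, $\mu$ and each moment $\langle n_i^p\rangle$ are uniformly bounded. Let $q_i=\langle|n_i-a_i|\rangle$, and let $\Delta_i'$ be the smallest $\Delta_j$ among the neighbors of $i$. Then

$$
|\langle b_i^\dagger b_j\rangle|\le C\sqrt{\min(q_i,q_j)}\qquad(i\ne j),\tag{A3}
$$

$$
q_i\le C\min\Big\{1,\frac{J^2}{\Delta_i^2},\frac{J^2}{\Delta_i\Delta_i'}\Big\},\qquad \Pr\big(n_i\notin\{m_i,m_i+1\}\big)\le CJ.\tag{A4}
$$

*Proof.* Since $H\ge-4JN$ and $\rho>0$, we have $\mu\ge-4J$. Comparison with the Fock state having $\lceil\rho\rceil+1$ bosons per site bounds $\mu$ from above.

Put $n^{(p)}=b^{\dagger p}b^p$. Equation (A2) with $A=b_i^p$, followed by the Cauchy–Schwarz and Hölder inequalities, gives

$$
U\langle n_i^{(p+1)}\rangle\le\mu\langle n_i^{(p)}\rangle+J\sum_{j\sim i}|\langle b_i^{\dagger p}b_i^{p-1}b_j\rangle|\le(|\mu|+4J)\max_j\langle n_j^p\rangle .
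$$

For $p=1$, at the site of largest density $\bar n$, this gives $U(\bar n^2-\bar n)\le(|\mu|+4J)\bar n$. Hence $\bar n$ is bounded, and induction bounds all moments.

The operator $b_i^\dagger b_j$ has no matrix element between two configurations with $n_i=a_i$. The Cauchy–Schwarz inequality and the second moments therefore bound its expectation by $C\sqrt{q_i}$. Exchanging $i$ and $j$ gives Eq. (A3).

Now replace the state of site $i$ by $|a_i\rangle$, keeping the reduced state of the other sites. This reset preserves product states and cannot lower the energy, so

$$
\langle e_i\rangle\le2J\sum_{j\sim i}|\langle b_i^\dagger b_j\rangle|.\tag{A5}
$$

Equations (A1) and (A3) give $\Delta_iq_i\le CJ\sqrt{q_i}$, and also $\Delta_iq_i\le CJ\sum_{j\sim i}\sqrt{q_j}$. Together with $\langle e_i\rangle\le CJ$, these prove Eq. (A4). ∎

At bounded $\mu$, the proof also applies on the cylinder and with phases on the hopping terms.

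## APPENDIX B: EQUATION OF STATE AND ABSENCE OF PERCOLATION

**Lemma 2.** For $L>L_0(J)$ we have $|\rho-\rho_{\rm at}(\mu)|\le C\lambda$. If $\xi=\mu-1-mU$ satisfies $|\xi|\le C_1J$ for a fixed $C_1$, then

$$
\rho=R_m(U)+\frac2{\pi^2}\,\xi\ln\frac1J+o(\lambda).\tag{B1}
$$

*Proof.* We have $|\langle n_i\rangle-a_i|\le q_i$, and the lattice average of $a_i$ tends to $\rho_{\rm at}$. The average of the bound (A4) on $q_i$ tends to its integral over $(\theta_1,\theta_2)$. At fixed $J$ both limits are uniform in $U$ and $\mu$, because $F$ and the bound are continuous.

The region $|W|<J$ has measure $O(\lambda)$, and elsewhere $f\le C\ln(1/J)$. Only boundedly many levels $w_l$ are relevant. Integrating $\min(1,J^2/\Delta^2)$ proves the first claim.

For $|\xi|\le C_1J$, the logarithm in $f$ gives

$$
\rho_{\rm at}=R_m+\frac2{\pi^2}\,\xi\ln\frac1J+O(J).\tag{B2}
$$

It remains to show that the average of $q_i$ is $o(\lambda)$. Sites with $|W_i|\ge U/4$ contribute $O(J)$, since $f$ is bounded there. On the others, $\Delta_i=|W_i+\xi|$. Fix $t>C_1+1$ and divide them into three classes.

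1. Sites with $\Delta_i\le J/t$ or $\Delta_i\ge tJ$ contribute at most $C\lambda/t$, by the first two bounds on $q_i$.
2. Remaining sites with $\Delta_i'\ge t^3J$ have $q_i\le C/t^2$ and measure at most $Ct\lambda$. They also contribute at most $C\lambda/t$.
3. All other sites have $W_i=O_t(J)$ and a neighbor $j$ with $W_j$ within $O_t(J)$ of a multiple of $U$.

In the third class, suppose by symmetry that $W_j=\cos(\theta_1\pm\omega)\cos\theta_2$. If the multiple is zero, then $\cos\theta_2=O_t(J)$, because $\cos\theta_1$ and $\cos(\theta_1\pm\omega)$ have no common zero. Otherwise $|\cos\theta_2|\ge U/2$, so $\cos\theta_1=O_t(J)$. This class therefore has measure $O_t(J)$.

The total is at most $C\lambda/t+O_t(J)$. Let $J\to0$ and then $t\to\infty$. ∎

*Proof of Theorem 1(a).* Fix a large $C_1$. If the constant in the theorem is large enough, Eq. (B1) implies $|\mu-1-mU|>C_1J$ for every $m$. On a column with $|\cos\omega x|\le J$, every site then has $\Delta_i\ge(C_1-1)J$. For large $C_1$, Eq. (A4) gives $q_i\le\gamma$, so the column contains no SF site. The same holds for rows. An irrational rotation visits any interval with bounded gaps, so these lines enclose every cluster in a rectangle of size independent of $L$. ∎

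Now assume the hypothesis of Theorem 1(b), and put $\tau=(m+1)J$. The first claim of Lemma 2, Eq. (B2) and the monotonicity of $\rho_{\rm at}$ give $\xi=O(J)$. Equation (B1) then gives $|\xi|\le[\pi^2/400+o(1)]\tau\le\tau/40$. On the lines specified in the theorem,

$$
\epsilon_i:=\frac{\xi+W_i}{\tau}\qquad\text{satisfies}\qquad|\epsilon_i|\le\frac1{20}.\tag{B3}
$$

If $\rho=R_m(U)$, Eq. (B1) gives the stronger statement $\xi=o(J)$.

## APPENDIX C: PERCOLATION ALONG RESONANT LINES

We prove Theorem 1(b). The specified lines form one spanning network with at least $cJL^2$ sites, so it suffices to show that each of their sites is SF. Let $0$ and $1$ denote adjacent sites of such a line.

### 1. Gutzwiller states

Local phase rotations make every $\phi_i=\langle b_i\rangle$ nonnegative without raising the energy. For later use, consider any product state with $\phi_i\ge0$ that obeys the occupation bounds of Lemma 1 and has energy within $J^2$ of the minimum.

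On the line, let $p_i=\Pr(n_i=m+1)$ and $u_i=\phi_i/\sqrt{m+1}$. Lemma 1 gives $u_i\le\sqrt{p_i(1-p_i)}+o(1)\le1/2+o(1)$.

Replace the factors at $0$ and $1$ by $(|m\rangle+|m+1\rangle)/\sqrt2$. The on-site energy rises by at most $\tau/20$. The energy of their bond changes by $2\tau u_0u_1-\tau/2$, and that of the other bonds rises by at most $o(J)$. Hence

$$
u_0u_1\ge\frac9{40}-o(1).\tag{C1}
$$

It follows that $u_0\ge9/20-o(1)$, so $1/4\le\langle n_0\rangle-m\le3/4$ for small $J$. This inequality is preserved by mixtures.

### 2. Exact states

Suppose the claim fails along a sequence with $J\to0$, at a site that we label $0$. By symmetry, take the line to be a column. Define $s_i=|m_i\rangle\langle m_i+1|$ and $\nu_i=s_i^\dagger s_i$.

Pass to a subsequence on which the nearby $m_i$ are constant, and on which $U$, the local phases, the line detunings $\epsilon_i$ and the local reduced state converge. By Lemma 1, the limit is a state of two-level systems with nonnegative matrix entries.

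A polynomial $A$ in the line operators $s_i,s_i^\dagger$ commutes with the projectors onto these two-level spaces. Moreover, $[K,A]/\tau$ has bounded coefficients by Eq. (B3). The moment bounds therefore let Eq. (A2) and $\langle[K,A]\rangle=0$ pass to the limit. They hold there with $K/\tau$ replaced by a spin Hamiltonian $K_*$ satisfying

$$
[K_*,s_i^\dagger]=-\epsilon_is_i^\dagger-(1-2\nu_i)B_i^\dagger,\qquad B_i=\sum_{j\sim i}t_js_j,\qquad t_j=\sqrt{\frac{m_j+1}{m+1}}.\tag{C2}
$$

On the line, $t_j=1$. Call a side neighbor *frozen* if its limiting $\Delta_j$ is positive. By Eq. (A4) it is in a Fock state, so its terms have zero expectation and we may set $t_j=0$.

Let $p_i=\langle\nu_i\rangle$. By assumption, $p_0\le\gamma$ or $p_0\ge1-\gamma$. Exchanging the two levels at all sites only reverses the signs of the $\epsilon_i$, so we may take $p_0\le\gamma$.

Put $B_0'=B_0-s_1$, $B_1'=B_1-s_0$ and $Y=\langle(1-2\nu_0)B_0'^\dagger s_1\rangle$. For an operator $X$ not acting on site $i$, we have $|\langle s_iX\rangle|\le\|X\|\sqrt{p_i(1-p_i)}$. Positivity of the matrix entries, followed by this inequality in the state conditioned on $\nu_0=1$, gives

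$$
Y\ge-\langle\nu_0B_0'^\dagger s_1\rangle\ge-\tfrac12p_0\|B_0'\|.
$$

By Eq. (C2), the identity $\langle[K_*,s_0^\dagger s_1]\rangle=0$ reads

$$
p_1-p_0=(\epsilon_1-\epsilon_0)\langle s_0^\dagger s_1\rangle+\langle s_0^\dagger(1-2\nu_1)B_1'\rangle-Y.
$$

A nearly empty site thus has a nearly empty neighbor:

$$
p_1\le p_0+\big(\tfrac1{10}+\|B_1'\|\big)\sqrt{p_0}+\tfrac12p_0\|B_0'\|.\tag{C3}
$$

Two such sites would allow an added particle to lower the energy. To make this precise, note that Eq. (A2) makes the matrix $\Gamma_{ij}=\langle s_i[K_*,s_j^\dagger]\rangle$ positive semidefinite. Thus $|\Gamma_{10}|^2\le\Gamma_{00}\Gamma_{11}$. Its entries satisfy

$$
\Gamma_{ii}=-\epsilon_i(1-p_i)+\langle s_iB_i^\dagger\rangle\le\tfrac1{20}+\|B_i\|\sqrt{p_i},\tag{C4}
$$

$$
\begin{aligned}
-\Gamma_{10}&=\epsilon_0\langle s_1s_0^\dagger\rangle+\langle(1-2\nu_0)(1-\nu_1)\rangle+Y\\
&\ge1-p_1-2p_0-\tfrac1{20}\sqrt{p_0}-\tfrac12p_0\|B_0'\|.
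\end{aligned}\tag{C5}
$$

*Condition (i).* All the norms are bounded in terms of $I$ and $\rho_+$. As $\gamma\to0$, the bound (C5) tends to $1$ and the bounds (C4) tend to $1/20$. This is a contradiction once $\gamma\le\gamma_0$.

*Condition (ii).* Let site $0$ be $(x,y)$, and let $z_\pm$ be the limits of $\cos\omega(y\pm1)$. On the two adjacent columns, $\cos\omega(x\pm1)$ tends to $\sin\omega$ and $-\sin\omega$ in some order. A side neighbor in row $y\pm1$ is therefore frozen unless $z_\pm\sin\omega\in U\mathbb Z$. If this exception occurred for both signs, the identity

$$
z_+^2+z_-^2-2z_+z_-\cos2\omega=\sin^22\omega
$$

would give $U\in\mathcal X$. We can thus choose site $1$ with both side neighbors frozen, so that $\|B_1'\|\le1$ and $\|B_1\|\le\sqrt2$.

One side neighbor of $0$ has limiting $W_j\le0$, and hence $t_j\le1$. The other has $m_j\le m+1/U+1$, and hence $t_j^2\le202$. Since $\|ts_j+t's_{j'}\|=\sqrt{t^2+t'^2}$, both $\|B_0\|$ and $\|B_0'\|$ are at most $\sqrt2+\sqrt{203}<16$.

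For $p_0\le0.005$, Eqs. (C3)–(C5) give

$$
p_1\le0.123,\qquad\Gamma_{00}\le1.19,\qquad\Gamma_{11}\le0.55,\qquad|\Gamma_{10}|\ge0.82.
$$

Since $0.82^2>1.19\times0.55$, this is again a contradiction. ∎

## APPENDIX D: ONE-BODY COHERENCE

*On resonance.* We use two known results for the infinite spin chain $-\sum_y(s_y^\dagger s_{y+1}+\text{h.c.})$. It has exactly one state satisfying Eq. (A2) for all local $A$ [14]. In that state, $G(r)=\langle s_0^\dagger s_r\rangle$ is strictly positive for every $r$ and decays as $r^{-1/2}$ [15].

Choose $\theta_*$ so that $\sin\omega\cos(\theta_*+\omega y)\notin U\mathbb Z$ for all integers $y$. This excludes only countably many angles. Consider any sequence of ground states and sites $i=(x,y)$ with

$$
J\to0,\qquad\xi/J\to0,\qquad\cos(\omega x)/J\to0,\qquad\omega y\to\theta_*\pmod{2\pi},
$$

and with diverging distance from the boundary. All side neighbors of the column are frozen. The limiting procedure of Appendix C therefore yields the ground state of the chain, and $\langle b_i^\dagger b_{i+(0,r)}\rangle\to(m+1)G(r)$.

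Since this holds for every such sequence, there is an $\varepsilon>0$ with the following property. The correlation exceeds $G(r)/2$ whenever the four quantities above are within $\varepsilon$ of their limits and the boundary is farther than $1/\varepsilon$. We have $\xi=o(J)$, so by equidistribution these conditions hold on a fraction at least $c\varepsilon^2J$ of the sites. All other terms in Eq. (10) are nonnegative. Hence $g(r)\ge c_rJ$.

*Off resonance.* Lemma 2 and the continuity of $\rho_{\rm at}$ give a $\delta>0$ such that, for small $J$,

$$
|w_l|\ge\delta\quad\text{for all }l.\tag{D1}
$$

Let $j=i+(0,r)$ and $h=1/\max(\Delta_i,\Delta_j)$. Lemma 1 gives $|\langle b_i^\dagger b_j\rangle|\le C\min(1,Jh)$.

Suppose $\Delta_i,\Delta_j\le\eta<\delta/2$. The ratio $W_j/W_i=\cos r\omega-\tan\theta_2\sin r\omega$ then confines $\theta_2$ to a set of measure $O(\eta)$. For each such $\theta_2$, the value of $\cos\theta_1$ lies in boundedly many intervals of length $O(\eta)$, which confines $\theta_1$ to measure $O(\sqrt\eta)$. Thus the set $h\ge1/\eta$ has measure $O(\eta^{3/2})$, and $h$ is bounded in $L^{4/3}$.

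The pairs for which $i$, $j$ or one of their neighbors has $\Delta<\eta$ have measure $O(\eta)$. By Hölder's inequality, they contribute at most $CJ\eta^{1/4}$ to $g(r)$.

For any other pair, put $O=b_i^\dagger b_j$. Let $P$ project on $n_i=a_i$, $n_j=a_j$, and let $Q=1-P$. Then $O=OP+PO+QOQ$. Since $\langle Q\rangle=O_\eta(J^2)$, the moment bounds give

$$
|\langle QOQ\rangle|\le\langle Q\rangle^{1/2}\langle QO^\dagger OQ\rangle^{1/2}=o(J).
$$

The operator $OP$, if nonzero, raises $\sum e_i$ by a definite amount of at least $2\eta$. Hence $\langle[K,OP]\rangle=0$ gives $2\eta|\langle OP\rangle|\le|\langle[T,OP]\rangle|$. On the support of this commutator, the state tends to the Fock configuration $a$. The diagonal element there is zero, because $i$ and $j$ are not adjacent. So $\langle OP\rangle=o(J)$, and likewise $\langle PO\rangle=o(J)$.

Letting $J\to0$ and then $\eta\to0$ proves $g(r)=o(J)$. ∎

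## APPENDIX E: SUPERFLUID STIFFNESS

### 1. Gutzwiller lower bound

If $E(\Phi)-E(0)\ge J^2$, there is nothing to prove. Otherwise take a twisted product minimizer and rotate its local phases so that $\phi_i\ge0$. The untwisted energy of the rotated state is $E(\Phi)-D$, where

$$
D=2J\sum_{\langle ij\rangle}\phi_i\phi_j(1-\cos\vartheta_{ij})
$$

and $\vartheta_{ij}\in[-\pi,\pi]$ are the original gauge-invariant phase differences. Thus $0\le D\le E(\Phi)-E(0)$, and Eq. (C1) applies to the rotated state.

Around each row, the $\vartheta_{ij}$ sum to $\pm\Phi$ modulo $2\pi$. Since $1-\cos\vartheta\ge2\vartheta^2/\pi^2$, each of the rows in Theorem 1(b) contributes at least $cJ\Phi^2/L$. There are at least $cJL$ such rows, so $\Upsilon\ge cJ^2$.

### 2. Resonant clusters and choice of gauge

From now on assume Eq. (D1), and measure distances in the maximum norm.

**Lemma 3.** For every $R$ there are $\eta>0$ and $\ell$ such that any chain of distinct sites of $\mathbb Z^2$ with $\Delta_i<\eta$ and steps of length at most $R$ has at most $\ell$ sites.

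*Proof.* Otherwise, translate longer and longer chains with $\eta\to0$ to the origin. By compactness, we obtain limiting phases, a limiting $\mu$, and an infinite chain with $\Delta_i=0$. Some step $(v_1,v_2)\ne0$ and some pair of nonzero levels $w,w'$ occur infinitely often. With $z_k=\tan\theta_k$, each occurrence solves

$$
(1+z_1^2)(1+z_2^2)=w^{-2},\qquad\prod_{k=1}^2(\cos v_k\omega-z_k\sin v_k\omega)=w'/w .
$$

If one $v_k$ vanishes, the second equation fixes the other variable, and the first leaves at most two solutions. Otherwise the second makes $z_2$ a rational function of $z_1$ with a real pole. The first cannot hold near that pole, so there are again finitely many solutions. Distinct sites have distinct $(z_1,z_2)$, which is a contradiction. ∎

Given $d$, take $R=2d+1$ in Lemma 3. Let $\mathcal R$ consist of the sites with $\Delta_i<\eta$ and the two columns at the seam of the cylinder. Every connected component of the $d$-neighborhood of $\mathcal R$ has bounded horizontal width.

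Start with the phase $\Phi/L$ on every horizontal bond. Remove it on each component by the gauge function $(\Phi/L)(x-x_0)$, with $x_0$ in that component, and set the gauge function to zero elsewhere. The resulting bond phases satisfy

$$
|\alpha_{ij}|\le C|\Phi|/L,\qquad\alpha_{ij}=0\ \text{ if }i,j\text{ are both within distance }d\text{ of }\mathcal R.\tag{E1}
$$

Placing the twist in the least superfluid regions is the idea behind Leggett's bound [16].

For a product minimizer, $|\phi_i|\le C\sqrt{q_i}$ and Eq. (A5) give $|\phi_i|\le(CJ/\eta)\max_{j\sim i}|\phi_j|$ outside $\mathcal R$. Hence $|\phi_i|\le CJ^d$ at distance greater than $d$ from $\mathcal R$. Use this state as a trial state for the phases $\pm\alpha$, and note that $E(\Phi)=E(-\Phi)$. This gives $\Upsilon\le CJ^d$, with $d$ arbitrary.

### 3. Exact upper bound

We use a finite-depth version of the local Schrieffer–Wolff transformation [17], applied only away from $\mathcal R$. The reset argument below is related to those in Refs. [17,18].

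Call an operator *regular* if it conserves $N$, has support of bounded diameter, changes occupations by bounded amounts, and has Fock matrix elements bounded by a fixed polynomial in the occupations. Regular operators have bounded expectations when all moments are bounded. Products of regular operators with nearby supports are regular.

**Lemma 4.** For every $k$ there are a range $r_0$, independent of $\eta$, and a circuit $\mathcal U$ of bounded depth with regular gates, such that

$$
\tilde K=\mathcal UK\mathcal U^\dagger=\text{const}+\sum_ie_i+\sum_{p=1}^{k-1}J^p\sum_iV_{p,i}+J^k\sum_iT_i .\tag{E2}
$$

The Hermitian operators $V_{p,i}$ and $T_i$ are regular and supported in the ball of radius $r_0$ around $i$. If this ball misses $\mathcal R$, then $V_{p,i}=Q_iV_{p,i}Q_i$, where $Q_i$ projects on configurations that differ from $a$ in the ball.

*Proof.* Treat $\mu$ as a fixed parameter. We use induction on $k$, including the statement that $T_i$ is smooth in $J$ with regular derivatives. For $k=1$, take $\mathcal U=1$.

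Suppose Eq. (E2) holds with range $r$. Let $Z$ be the ball of radius $r$ around $i$. If $Z$ misses $\mathcal R$, define on $Z$

$$
|v\rangle=\Big(\sum_{j\in Z}e_j\Big)^{-1}Q_i\,T_i(0)|a\rangle,\qquad X_i=|v\rangle\langle a|-|a\rangle\langle v|,
$$

where $T_i(0)$ is the value at $J=0$. The inverse has norm at most $1/\eta$ on the range of $Q_i$. Thus $X_i$ is a number-conserving finite matrix with bounded entries. With $\kappa_i=\langle a|T_i(0)|a\rangle$,

$$
T_i(0)+\Big[X_i,\sum_je_j\Big]=\kappa_i+Q_i\big(T_i(0)-\kappa_i\big)Q_i .
$$

Take the last term as $V_{k,i}$. If $Z$ meets $\mathcal R$, take $X_i=0$ and $V_{k,i}=T_i(0)$.

Apply the gates $e^{J^kX_i}$ in $(2r+1)^2$ layers of disjoint supports. Each local term meets boundedly many gates, and its range grows by an amount that depends only on $r$. Taylor's formula gives the displayed terms at order $J^k$ and a smooth regular remainder at order $J^{k+1}$. Enlarging the ball preserves the property $V=QVQ$. ∎

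Choose $d=(4k+4)r_0$, which fixes $\eta$ and $\mathcal R$. Transform an exact ground state by $\mathcal U$. The result is a ground state of $\tilde K$, and its moments are bounded because $\mathcal U^\dagger n_i^p\mathcal U$ is regular. Let $\tilde q_i=\Pr(n_i\ne a_i)$ in this state.

For regular $V$, the Cauchy–Schwarz and Hölder inequalities give

$$
J|\langle Q_jVQ_j\rangle|\le CJ\langle Q_j\rangle^{1-1/(2k)}\le C\big(J^{1/2}\langle Q_j\rangle+J^k\big).\tag{E3}
$$

The last step follows by considering $\langle Q_j\rangle\ge J^k$ and $\langle Q_j\rangle<J^k$ separately.

Reset a site $i$ farther than $2r_0$ from $\mathcal R$ to $|a_i\rangle$. This keeps the moments bounded and increases no $\langle Q_j\rangle$, so Eq. (E3) applies before and after the reset. The energy cannot decrease, and therefore

$$
\eta\,\tilde q_i\le CJ^{1/2}\max_{|j-i|\le2r_0}\tilde q_j+CJ^k .
$$

After $2k$ iterations, $\tilde q_i\le CJ^k$ at all sites farther than $4kr_0$ from $\mathcal R$.

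Finally we insert the flux. On each box of bounded size, $\alpha$ is the gradient of a function $\chi$. For a regular operator $O$ supported there, define $O^\alpha$ by multiplying $\langle n'|O|n\rangle$ by $\exp[i\sum_j\chi_j(n_j'-n_j)]$. Number conservation makes this independent of the additive constant in $\chi$. The rule respects sums and local products. Applied to every gate, it shows that the twisted Hamiltonian $K^\alpha$ is unitarily equivalent to $\tilde K^\alpha$. Thus

$$
E(\Phi)-E(0)\le\Big\langle\tfrac12\big(\tilde K^\alpha+\tilde K^{-\alpha}\big)-\tilde K\Big\rangle .\tag{E4}
$$

On the right, each matrix element in Eq. (E2) is multiplied by $\cos[\sum_j\chi_j(n'_j-n_j)]-1=O(\Phi^2/L^2)$. Diagonal terms drop out. By Eq. (E1), so do terms whose ball lies within distance $d$ of $\mathcal R$.

Every other ball is farther than $4kr_0$ from $\mathcal R$ and has $\langle Q_i\rangle\le CJ^k$. By Eq. (E3), its terms $J^pV_{p,i}$ contribute at most $CJ^k\Phi^2/L^2$. The remainder $J^kT_i$ obeys the same bound by regularity. Summing over the $L^2$ sites gives $\Upsilon\le C_kJ^k$, which completes the proof of Theorem 3. ∎
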